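\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Invariant decompositions of wonderful compactifications]{Invariant semiorthogonal decompositions of wonderful compactifications and configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
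We give an explicit semiorthogonal decomposition of the derived category of an arbitrary wonderful compactification, whose components are permuted by all symmetries of the building set. It yields the analogue of the Manin--Orlov conjecture for Fulton--MacPherson spaces, Chen--Gibney--Krashen spaces and De Concini--Procesi models. It also yields a decomposition of the stack of unordered stable configurations into products of symmetric powers.
\end{abstract}

\section{Introduction}

Many moduli spaces are obtained from a simple variety by a long sequence of blowups. By Orlov's theorem \cite{Or}, each such sequence gives a semiorthogonal decomposition of the derived category. The sequence, however, is rarely preserved by the symmetries of the moduli problem. For the space $\Mbar_{0,n}$ of stable rational curves, Manin and Orlov conjectured that there is nevertheless a full exceptional collection permuted by $S_n$; this is the main theorem of Castravet and Tevelev \cite{CT}. The same authors ask the corresponding question for toric varieties, and Wuebben \cite{Wu} has recently answered it in the Fano case.

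For points on a variety of higher dimension, the role of $\Mbar_{0,n}$ is played by the compactification $X[n]$ of Fulton and MacPherson \cite{FM}, its weighted versions $X_\cA[n]$ due to Routis \cite{Ro}, and the spaces $T_{d,n}$ of Chen, Gibney and Krashen \cite{CGK}. These spaces, like the models of De Concini and Procesi \cite{DP}, are wonderful compactifications in the sense of Li \cite{Li1}, who decomposed their Chow motives in \cite{Li2}. On the categorical side, an equivariant form of Orlov's theorem for transversal centers is given in \cite[Section 2]{CT}, and tilting bundles on certain wonderful compactifications are constructed in \cite{Til}.

In this work we lift Li's decomposition to the derived category, for every building set and compatibly with every symmetry. The geometric input is taken from \cite{Li1,Li2}, and our induction follows the one used there for motives. What we add is a closed formula for the embedding functors which does not involve the order of the blowups. We may therefore use all admissible orders at once, and this gives both the invariance and the extra orthogonality needed to pass to a quotient stack. As a first application, we obtain invariant full exceptional collections on the spaces above, and invariant decompositions for $\Mbar_{g,n}$ in positive genus (Section \ref{sec3}). As a second application, we describe the derived category of $[X[n]/S_n]$ (Section \ref{sec4}).

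\tableofcontents

\subsection{Precise statement of results}

Let $Y$ be a nonsingular variety, $\cG$ a building set of subvarieties of $Y$, and $Y_\cG\to Y$ the wonderful compactification, with boundary divisors $D_G$, $G\in\cG$. The definitions are recalled in Section \ref{sec2.1}. For a nest $\cT\subset\cG$ and $G\in\cT$, set
\[
r_\cT(G):=\dim\Big(\bigcap_{H\in\cT,\ H\supsetneq G}H\Big)-\dim G .
\]

\textbf{Definition}: A \textit{label} is a function $\mu:\cG\to\ZZ_{\geq0}$ such that
\begin{itemize}
\item the support $\cT_\mu$ of $\mu$ is a nest, possibly empty;
\item $\mu(G)<r_{\cT_\mu}(G)$ for all $G\in\cT_\mu$.
\end{itemize}
The \textit{type} of $\mu$ is the vector $(h_{\dim Y-1},\dots,h_0)$, where $h_e=\sum_{\dim G=e}\mu(G)$.

\medskip
To a label we attach the varieties $Z_\mu:=\bigcap_{G\in\cT_\mu}G$ and $D_\mu:=\bigcap_{G\in\cT_\mu}D_G$, the projection $p_\mu:D_\mu\to Z_\mu$, the inclusion $i_\mu:D_\mu\to Y_\cG$, and the functor
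\[
\Phi_\mu:\Db(Z_\mu)\longrightarrow\Db(Y_\cG),\qquad
\Phi_\mu(F):=(i_{\mu*}p_\mu^*F)\otimes\cO\Big(\sum_{G}\mu(G)D_G\Big).
\]
Let $\cC_\mu$ be its essential image.

\medskip
\textbf{Main Theorem} (Section \ref{sec2}):
\begin{enumerate}
\item Each $\Phi_\mu$ is fully faithful. The categories $\cC_\mu$, listed by decreasing lexicographic order of type, form a semiorthogonal decomposition of $\Db(Y_\cG)$. Distinct components of the same type are orthogonal in both directions.
\item If an automorphism $\gamma$ of $Y$ permutes $\cG$, then $\gamma_*\Phi_\mu\cong\Phi_{\gamma\mu}\gamma_*$. In particular, $\gamma$ permutes the components.
\item Let $\Gamma$ be a finite group, of order invertible in the ground field, which acts on $Y$ and permutes $\cG$. Then $\Db([Y_\cG/\Gamma])$ has a semiorthogonal decomposition with one component $\Db([Z_\mu/\Gamma_\mu])$ for each orbit of labels, where $\Gamma_\mu$ is the stabilizer of $\mu$.
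\end{enumerate}

\medskip
We call an exceptional collection \textit{invariant} under a group if the group permutes the isomorphism classes of its objects. In Section \ref{sec3} we deduce that full invariant exceptional collections exist on:
\begin{itemize}
\item every projective De Concini--Procesi model, for the group of linear symmetries of its building set;
\item $T_{d,n}$, for the group $S_n$;
\item $X[n]$, for the group $S_n$, whenever $X$ is projective and has a full exceptional collection. The same holds for $X_\cA[n]$ and the group of permutations preserving the weights.
\end{itemize}

Next, fix $d\geq1$. Define integers $b_n$ by $b_1=1$ and, for $n\geq2$,
\begin{equation}\label{rec}
b_n=\sum_{c=2}^{n}\big(d(c-1)-1\big)\cdot[u^ct^n]\prod_{j<n}\ \prod_{i\geq1}(1-u^it^{ij})^{-b_j},
\end{equation}
where $[u^ct^n]$ extracts the coefficient of $u^ct^n$.

\medskip
\textbf{Main Theorem 2} (Section \ref{sec4}): Let $X$ be a nonsingular variety of dimension $d$ in characteristic $0$. Then $\Db([X[n]/S_n])$ has a semiorthogonal decomposition with one component
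\[
\Db\Big(\prod_{j\geq1}\ \prod_{s=1}^{b_j}\,[X^{m_{j,s}}/S_{m_{j,s}}]\Big)
\]
for each family of integers $m_{j,s}\geq0$ with $\sum j\,m_{j,s}=n$.

\medskip
\textbf{Remark}: We do not claim that the collections are strong. Also, the method only sees symmetries that descend to $Y$. For $T_{1,n}=\Mbar_{0,n+1}$ it gives invariance under $S_n$ and not under $S_{n+1}$, so it does not recover the main theorem of \cite{CT}, which we do not use.

\medskip
\textbf{Conventions}: Varieties are irreducible and quasi-projective over an algebraically closed field. All functors are derived. An intersection over the empty set is the ambient variety. In a semiorthogonal decomposition there are no nonzero morphisms from a component to an earlier one.

\section{An invariant decomposition}\label{sec2}

\subsection{Building sets and their blowups}\label{sec2.1}
We first collect what we need from \cite{Li1}, \cite{Li2} and \cite{Or}.

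\begin{mydef}
A \textbf{simple arrangement} in $Y$ is a finite set of proper nonsingular closed subvarieties such that the scheme-theoretic intersection of any two is either empty or a member of the set. A finite set $\cG$ of subvarieties is a \textbf{building set} if its nonempty intersections form a simple arrangement and each member $Z$ of this arrangement is the transversal intersection of the minimal elements of $\cG$ containing it. Those elements are the \textbf{factors} of $Z$. A \textbf{nest} is the set of all factors of the members of a chain $Z_1\subset\dots\subset Z_l$ in the arrangement.
\end{mydef}

The \textit{wonderful compactification} $Y_\cG$ is the closure of $Y\setminus\bigcup G$ in $Y\times\prod_{G\in\cG}Bl_GY$. Thus an automorphism of $Y$ that permutes $\cG$ lifts to $Y_\cG$.

We call a numbering $G_1,\dots,G_N$ of $\cG$ \textit{admissible} if $G_i\subset G_j$ implies $i\leq j$. Fix such a numbering. Put $Y_0=Y$ and $G^{(0)}=G$. Let $Y_{k+1}$ be the blowup of $Y_k$ along $G_{k+1}^{(k)}$. Let $G^{(k+1)}$ be the inverse image of $G^{(k)}$ if the latter lies in the center, and its strict transform otherwise. Note that $G^{(k)}$ maps onto $G$. For a nest $\cS$ we write
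\[
Y_k(\cS):=\bigcap_{G\in\cS}G^{(k)}\subset Y_k .
\]

\begin{thm}[{\cite{Li1}, \cite[Section 2]{Li2}}]\label{li}
With the above notation:
\begin{enumerate}
\item Each $Y_k$ is nonsingular, and the $G^{(k)}$ form a building set in it with the same nests as $\cG$. The minimal elements of a nest meet transversally. We have $Y_N=Y_\cG$, and the divisors $D_G:=G^{(N)}$ do not depend on the numbering.
\item Let $\cS\subset\{G_{k+2},\dots,G_N\}$ be a nest and let $\cS'=\cS\cup\{G_{k+1}\}$. If $\cS'$ is not a nest, then $Y_{k+1}(\cS)\to Y_k(\cS)$ is an isomorphism. If $\cS'$ is a nest, this morphism is the blowup along $Y_k(\cS')$, which is nonsingular of codimension $r_{\cS'}(G_{k+1})$, and the exceptional divisor is $Y_{k+1}(\cS')$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Or}]\label{orlov}
Let $\pi:\widetilde W\to W$ be the blowup of a nonsingular variety along a nonsingular subvariety $Z$ of codimension $c\geq1$. Let $j:E\to\widetilde W$ be the exceptional divisor and $q:E\to Z$ the projection. Then $\pi^*$ and the functors $\Psi_a:=j_*q^*(-)\otimes\cO(aE)$, $1\leq a\leq c-1$, are fully faithful, and
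\[
\Db(\widetilde W)=\big\langle\Psi_{c-1}\Db(Z),\dots,\Psi_1\Db(Z),\pi^*\Db(W)\big\rangle .
\]
\end{thm}

The next lemma will allow us to commute these functors with subsequent blowups.

\begin{lem}\label{div}
\begin{enumerate}
\item For $i\leq k$, the variety $G_i^{(k)}$ is a divisor. If $k<N$, its pullback to $Y_{k+1}$ as a Cartier divisor is $G_i^{(k+1)}$.
\item Let $\cT\subset\{G_1,\dots,G_k\}$ and $\cS\subset\{G_{k+1},\dots,G_N\}$ be such that $\cS\cup\cT$ is a nest. Then the local equations of the divisors $G^{(k)}$, $G\in\cT$, form a regular sequence on $Y_k(\cS)$ which defines $Y_k(\cS\cup\cT)$.
\end{enumerate}
\end{lem}

\textbf{Proof}: (1) The variety $G_i^{(i)}$ is an exceptional divisor. Suppose that $G_i^{(k)}$ is a divisor. For $j>k$ we have $G_j\not\subset G_i$, hence
\begin{equation}\label{notin}
G_j^{(k)}\not\subset G_i^{(k)} .
\end{equation}
In particular $G_i^{(k)}$ has multiplicity zero along the next center. Its pullback therefore equals its strict transform, and (1) follows by induction on $k$.

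(2) The divisors $G^{(k)}$, $G\in\cT$, are irreducible and have distinct images in $Y$. Together with \eqref{notin}, this shows that none of them contains, or is contained in, another element of the transformed nest. So the minimal elements of that nest are these divisors and the minimal elements among the transforms of $\cS$. They meet transversally by Theorem \ref{li}(1). \qed

\subsection{The decomposition at intermediate steps}
We decompose all the varieties $Y_k(\cS)$ simultaneously. Let $0\leq k\leq N$ and let $\cS\subset\{G_{k+1},\dots,G_N\}$ be a nest.

\begin{mydef}
We denote by $L_k(\cS)$ the set of functions $\mu:\{G_1,\dots,G_k\}\to\ZZ_{\geq0}$, with support $\cT_\mu$, such that $\cS\cup\cT_\mu$ is a nest and $\mu(G)<r_{\cS\cup\cT_\mu}(G)$ for all $G\in\cT_\mu$.
\end{mydef}

For $\mu\in L_k(\cS)$, consider the morphisms
\[
Y_0(\cS\cup\cT_\mu)\xleftarrow{\ p\ }Y_k(\cS\cup\cT_\mu)\xrightarrow{\ i\ }Y_k(\cS)
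\]
and the functor $\Phi^k_{\cS,\mu}(F):=(i_*p^*F)\otimes\cO\big(\sum\mu(G)G^{(k)}\big)$.

\begin{prop}\label{step}
The functors $\Phi^k_{\cS,\mu}$, $\mu\in L_k(\cS)$, are fully faithful. Their images, listed by decreasing lexicographic order of $(\mu(G_k),\dots,\mu(G_1))$, form a semiorthogonal decomposition of $\Db(Y_k(\cS))$.
\end{prop}

\textbf{Proof}: We use induction on $k$. For $k=0$ there is a single functor, the identity. Assume the statement for $k$ and all nests. Let $\cS\subset\{G_{k+2},\dots,G_N\}$ be a nest, and put $\cS'=\cS\cup\{G_{k+1}\}$. For a function $\mu$ on $\{G_1,\dots,G_k\}$, let $(a,\mu)$ be its extension with value $a$ at $G_{k+1}$.

No $G_i$ with $i\leq k$ contains $G_{k+1}$, so these elements do not affect the bound on $a$. Hence $L_{k+1}(\cS)$ consists of:
\begin{itemize}
\item the functions $(0,\mu)$ with $\mu\in L_k(\cS)$;
\item if $\cS'$ is a nest, the functions $(a,\mu)$ with $1\leq a<r_{\cS'}(G_{k+1})$ and $\mu\in L_k(\cS')$.
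\end{itemize}

Let $\pi:Y_{k+1}(\cS)\to Y_k(\cS)$ be the projection, and let $\mu\in L_k(\cS)$. By Lemma \ref{div}, the regular sequence defining $Y_k(\cS\cup\cT_\mu)$ in $Y_k(\cS)$ pulls back to the regular sequence defining $Y_{k+1}(\cS\cup\cT_\mu)$ in $Y_{k+1}(\cS)$. The square formed by these four varieties is therefore cartesian and Tor-independent. Base change, together with Lemma \ref{div}(1) for the line bundle, gives
\begin{equation}\label{first}
\pi^*\circ\Phi^k_{\cS,\mu}\cong\Phi^{k+1}_{\cS,(0,\mu)} .
\end{equation}
If $\cS'$ is not a nest, then $\pi$ is an isomorphism and we are done.

Now suppose that $\cS'$ is a nest. By Theorem \ref{li}(2), $\pi$ is the blowup along $Y_k(\cS')$, with exceptional divisor $E=Y_{k+1}(\cS')$. By Lemma \ref{div}(2), $\cO(E)$ is the restriction of $\cO(G_{k+1}^{(k+1)})$. Let $\mu\in L_k(\cS')$. The projective bundle $q:E\to Y_k(\cS')$ is flat, and by Lemma \ref{div}(1) the inverse image of $Y_k(\cS'\cup\cT_\mu)$ under $q$ is $Y_{k+1}(\cS'\cup\cT_\mu)$. Flat base change and the projection formula give
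\begin{equation}\label{second}
\Psi_a\circ\Phi^k_{\cS',\mu}\cong\Phi^{k+1}_{\cS,(a,\mu)},\qquad 1\leq a<r_{\cS'}(G_{k+1}).
\end{equation}
Apply Theorem \ref{orlov} to $\pi$, and decompose $\Db(Y_k(\cS))$ and $\Db(Y_k(\cS'))$ by the induction hypothesis. By \eqref{first} and \eqref{second} we obtain exactly the functors indexed by $L_{k+1}(\cS)$, in the required order. \qed

\subsection{Orthogonality and invariance}
For $k=N$ and $\cS=\emptyset$, the functors of Proposition \ref{step} are the functors $\Phi_\mu$ of the introduction. Neither they nor their index set depend on the numbering, so we are free to vary it.

\begin{prop}\label{orth}
Let $\mu\neq\nu$ be labels, and let $G$ be maximal under inclusion among the elements of $\cG$ at which they differ. If $\mu(G)<\nu(G)$, then $\Hom(\cC_\mu,\cC_\nu)=0$.
\end{prop}

\textbf{Proof}: List first the elements of $\cG$ that do not contain $G$, then $G$, and then the elements that strictly contain $G$, each group by increasing dimension. This numbering is admissible, and $G$ is the last element at which $\mu$ and $\nu$ differ. Hence $\cC_\nu$ precedes $\cC_\mu$ in the decomposition of Proposition \ref{step}. \qed

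\medskip
\textit{Proof of the Main Theorem}: (1) By Proposition \ref{step}, the $\Phi_\mu$ are fully faithful and their images generate. Suppose that $\mu\neq\nu$ and $\Hom(\cC_\mu,\cC_\nu)\neq0$. Let $e$ be the largest dimension of an element at which $\mu$ and $\nu$ differ. Proposition \ref{orth} shows that $\mu(G)>\nu(G)$ for every such element $G$ of dimension $e$. So the type of $\mu$ is strictly greater than the type of $\nu$, which proves the remaining assertions.

(2) The lift of $\gamma$ carries an admissible sequence of blowups to another one, so it carries $D_G$ to $D_{\gamma G}$. It therefore carries $p_\mu$, $i_\mu$ and the divisor $\sum\mu(G)D_G$ to the corresponding data for $\gamma\mu$.

(3) Labels in one orbit have the same type. By (1), we may group the components into orthogonal sums $\bigoplus_{\nu\in\Gamma\mu}\cC_\nu$. This gives a semiorthogonal decomposition in which $\Gamma$ preserves every component. By a theorem of Elagin \cite{El}, the categories of equivariant objects of such components form a semiorthogonal decomposition of $\Db([Y_\cG/\Gamma])$. Projection to the summand $\cC_\mu$ identifies $\Gamma$-equivariant objects of the sum with $\Gamma_\mu$-equivariant objects of $\cC_\mu$. Finally, $p_\mu$ and $i_\mu$ are $\Gamma_\mu$-equivariant, and the line bundle of the invariant divisor $\sum\mu(G)D_G$ has a canonical linearization. Thus $\Phi_\mu$ is an equivariant equivalence onto $\cC_\mu$, and the last category is $\Db([Z_\mu/\Gamma_\mu])$. \qed

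\begin{prop}\label{coll}
Let $Y$ be projective and let a group $\Gamma$ act on $Y$, permuting $\cG$. Suppose that $Y$ and every member of the arrangement have full exceptional collections invariant under their stabilizers. Then $Y_\cG$ has a full $\Gamma$-invariant exceptional collection. In particular, $K_0(Y_\cG)$ has a $\ZZ$-basis permuted by $\Gamma$.
\end{prop}

\textbf{Proof}: Choose a collection on one variety in each $\Gamma$-orbit and transport it to the others. By (1), the objects $\Phi_\mu(F)$, with $F$ in the collection of $Z_\mu$, form a full exceptional collection. By (2), it is invariant. \qed

\section{Examples of invariant decompositions}\label{sec3}

\subsection{De Concini--Procesi models}
Let $Y=\PP(V)$ and let $\cG$ be any building set of linear subspaces. Let $H$ be the pullback to $Y_\cG$ of the hyperplane class.

\begin{thm}\label{dcp}
The sheaves
\[
\cO_{D_\mu}\Big(lH+\sum_G\mu(G)D_G\Big),\qquad \mu\text{ a label},\quad 0\leq l\leq\dim Z_\mu,
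\]
ordered by decreasing type of $\mu$ and then by increasing $l$, form a full exceptional collection on $Y_\cG$. It is invariant under the subgroup of $GL(V)$ that permutes $\cG$, and each sheaf is linearized for its stabilizer.
\end{thm}

\textbf{Proof}: Each $Z_\mu$ is a projective space. Apply the Main Theorem to Beilinson's collections $\cO,\dots,\cO(\dim Z_\mu)$ \cite{Be}, and note that $\cO(1)$ is $GL(V)$-linearized. \qed

\medskip
This applies to the minimal and maximal models of every complex reflection group. It also applies to $T_{d,n}$, which is the wonderful compactification of $\PP\big((\mathbb{A}^d)^n/\mathbb{A}^d\big)$ along the diagonals $\Delta_S$ with $2\leq|S|<n$ (see \cite{CGK}, \cite{GR}). Hence $T_{d,n}$ has a full $S_n$-invariant exceptional collection for all $d\geq1$ and $n\geq2$.

\subsection{Weighted configuration spaces}\label{sec3.2}
Let $X$ be a nonsingular variety of dimension $d\geq1$, and let $\cA=(a_1,\dots,a_n)$ be rational weights with $0<a_i\leq1$. Call $S\subset\{1,\dots,n\}$ \textit{heavy} if $\sum_{i\in S}a_i>1$. By \cite[Lemma 1, Theorem 2]{Ro}, the diagonals $\Delta_S\subset X^n$ of heavy sets form a building set with wonderful compactification $X_\cA[n]$. Its nests are the families of heavy sets in which any two are disjoint or comparable. When all weights are $1$ we get $X[n]$.

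Such a family, together with the singletons, is a forest under inclusion. For $S$ in the family, let $c_S\geq2$ be the number of its children.

\begin{mydef}
A \textbf{$d$-labeled forest} for $\cA$ is such a family together with an integer $1\leq\mu(S)\leq d(c_S-1)-1$ for each of its sets. We denote its number of trees by $c(\mu)$.
\end{mydef}

Let $S_\cA\subset S_n$ be the group of permutations that preserve the family of heavy sets.

\begin{thm}\label{fm}
The category $\Db(X_\cA[n])$ has a semiorthogonal decomposition with one component $\Db(X^{c(\mu)})$ for each $d$-labeled forest $\mu$, and $S_\cA\times\Aut(X)$ permutes the components. If $X$ is projective and has a full exceptional collection invariant under a group $K\subset\Aut(X)$, then $X_\cA[n]$ has one invariant under $S_\cA\times K$.
\end{thm}

\textbf{Proof}: In a nest $\cT$, the elements strictly containing $\Delta_S$ are the $\Delta_T$ with $T\subsetneq S$. Their intersection has dimension $d(n-|S|+c_S)$, while $\dim\Delta_S=d(n-|S|+1)$. So $r_\cT(\Delta_S)=d(c_S-1)$, the labels are the $d$-labeled forests, and $Z_\mu\cong X^{c(\mu)}$. The first statement is now the Main Theorem.

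Each member of the arrangement is a power of $X$. Its stabilizer acts by permuting the factors and by the diagonal action of $K$. By the K\"unneth formula, the external products of the objects of the given collection form a full exceptional collection on this power, and it is invariant. We conclude by Proposition \ref{coll}. \qed

\subsection{Stable curves of positive genus}
Let $g\geq1$ and work in characteristic $0$. Let $\Mbar_{g,\cA}$ be Hassett's stack of weighted stable curves \cite{Ha}. Write $\Mbar_{g,\epsilon^c}$ for this stack when there are $c$ markings of total weight less than $1$.

\begin{thm}
The category $\Db(\Mbar_{g,\cA})$ has a semiorthogonal decomposition with one component $\Db(\Mbar_{g,\epsilon^{c(\mu)}})$ for each $1$-labeled forest $\mu$, and $S_\cA$ permutes the components. In particular this holds for $\Mbar_{g,n}$ and $S_n$.
\end{thm}

\textbf{Proof}: Let $Y=\Mbar_{g,\epsilon^n}$ and let $\Delta_S$ be the locus where the markings in $S$ coincide. For a partition of the markings into $c$ blocks, the substack on which each block coincides is $\Mbar_{g,\epsilon^c}$. It is smooth and irreducible of codimension $n-c$. The markings lie in the smooth locus of the curve, so \'etale locally on $Y$ the $\Delta_S$ are products of diagonals in powers of $\mathbb{A}^1$ with a smooth factor. Hence the $\Delta_S$ with $S$ heavy form a building set, with the nests and labels of Section \ref{sec3.2} for $d=1$.

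Decrease the weights slightly, keeping the same heavy sets, so that distinct subsets have distinct total weights. As $t$ increases from near $0$ to $1$, the weights $t\cA$ cross the walls of the heavy sets one at a time, in an admissible order. Each crossing is the blowup of the locus where the markings of the corresponding set $S$ coincide (\cite{AG}, \cite{BM}). This locus is irreducible and agrees generically with $\Delta_S$, so it is the strict transform of $\Delta_S$. Thus $\Mbar_{g,\cA}=Y_\cG$.

The descriptions of the blowups in Theorem \ref{li} and Lemma \ref{div} can be checked \'etale locally, and Theorem \ref{orlov} holds for smooth Deligne--Mumford stacks \cite{BS}. So the proofs of Proposition \ref{step} and of parts (1) and (2) of the Main Theorem apply. \qed

\section{The derived category of the unordered compactification}\label{sec4}

In this section the characteristic is $0$, all weights are $1$ and $\dim X=d$. By a \textit{tree} we mean an isomorphism class of connected $d$-labeled forests, where the numbering of the leaves is forgotten and the integers $\mu(S)$ are kept. We write $|\tau|$ for the number of leaves of a tree $\tau$, and $A_\tau$ for its automorphism group. We need the following standard consequence of Clifford theory.

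\begin{lem}\label{wreath}
Let $A$ be a finite group with irreducible representations $\rho_1,\dots,\rho_b$. Let $A\wr S_m$ act on $X^m$ through $S_m$. Then
\[
\Db([X^m/A\wr S_m])\cong\bigoplus_{m_1+\dots+m_b=m}\Db\Big(\prod_{s=1}^b[X^{m_s}/S_{m_s}]\Big).
\]
The same holds after taking the product of all the stacks with a fixed quotient stack.
\end{lem}

\textbf{Proof}: The normal subgroup $A^m$ acts trivially on $X^m$, so an equivariant sheaf is the direct sum of its $A^m$-isotypic parts. The $S_m$-orbits of irreducible representations of $A^m$ are represented by $R=\rho_1^{\boxtimes m_1}\boxtimes\dots\boxtimes\rho_b^{\boxtimes m_b}$. A sheaf whose isotypic parts lie in one orbit is induced from its $R$-isotypic part, which is equivariant for $\prod_s A\wr S_{m_s}$. The representation $R$ extends to this group by permuting tensor factors. Hence $F\mapsto F\otimes R$ is an equivalence from $\prod_sS_{m_s}$-equivariant sheaves to such isotypic parts, with inverse $\Hom_{A^m}(R,-)$. All these functors are exact, so we may pass to derived categories. An additional factor does not affect the argument. \qed

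\medskip
Let $b_j'$ be the number of pairs $(\tau,\rho)$, where $\tau$ is a tree with $|\tau|=j$ and $\rho$ is an irreducible representation of $A_\tau$.

\begin{lem}\label{count}
We have $b_n'=b_n$ for all $n$.
\end{lem}

\textbf{Proof}: Clearly $b_1'=1$. A forest with $m_\tau$ copies of each tree $\tau$ has automorphism group $\prod_\tau A_\tau\wr S_{m_\tau}$. By Lemma \ref{wreath} applied to a point, an irreducible representation of this group is given by a partition $\lambda_{\tau,\rho}$ for each pair $(\tau,\rho)$, subject to $\sum_\rho|\lambda_{\tau,\rho}|=m_\tau$. Therefore the number of pairs consisting of a forest with $c$ trees and $n$ leaves and an irreducible representation of its automorphism group is
\[
[u^ct^n]\prod_{j\geq1}\prod_{i\geq1}(1-u^it^{ij})^{-b_j'} .
\]
For $c\geq2$ only the factors with $j<n$ contribute. A tree with $n\geq2$ leaves consists of a forest with $c\geq2$ trees and one of $d(c-1)-1$ values of $\mu$ at the root. It has the same automorphism group as that forest. So the $b_n'$ satisfy \eqref{rec}. \qed

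\medskip
\textit{Proof of Main Theorem 2}: The $S_n$-orbits of $d$-labeled forests correspond to families $(m_\tau)$ with $\sum|\tau|\,m_\tau=n$. For $\mu$ in such an orbit, $Z_\mu=\prod_\tau X^{m_\tau}$. The stabilizer of $\mu$ is $\prod_\tau A_\tau\wr S_{m_\tau}$. The groups $A_\tau$ act trivially on $Z_\mu$, because they permute coordinates that are equal there. By part (3) of the Main Theorem, $\Db([X[n]/S_n])$ has a semiorthogonal decomposition with components
\[
\Db\Big(\prod_\tau[X^{m_\tau}/A_\tau\wr S_{m_\tau}]\Big).
\]
Applying Lemma \ref{wreath} to each factor, we obtain one component
\[
\Db\Big(\prod_{(\tau,\rho)}[X^{m_{\tau,\rho}}/S_{m_{\tau,\rho}}]\Big)
\]
for each family with $\sum|\tau|\,m_{\tau,\rho}=n$. By Lemma \ref{count} there are $b_j$ pairs $(\tau,\rho)$ with $|\tau|=j$, which gives the statement. \qed

\medskip
\textbf{Remark}: The first values are $b_2=2(d-1)$ and $b_3=2(d-1)^2+3(2d-1)$. If $X$ is a complex surface, then $\Db([X^m/S_m])$ is the derived category of the Hilbert scheme $X^{[m]}$ (\cite{BKR}, \cite{Hai}), so every component is the derived category of a product of Hilbert schemes. For instance, $\Db([X[3]/S_3])$ consists of one copy of $\Db(X^{[3]})$, two copies of $\Db(X^2)$ and eleven copies of $\Db(X)$.

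\begin{thebibliography}{CGK}

\bibitem[AG]{AG} V. Alexeev and G. M. Guy, \emph{Moduli of weighted stable maps and their gravitational descendants}, J. Inst. Math. Jussieu \textbf{7} (2008), 425--456.

\bibitem[BM]{BM} A. Bayer and Yu. I. Manin, \emph{Stability conditions, wall-crossing and weighted Gromov--Witten invariants}, Mosc. Math. J. \textbf{9} (2009), 3--32.

\bibitem[Be]{Be} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems in linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BS]{BS} D. Bergh and O. M. Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020), 106882.

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Derived category of moduli of pointed curves -- II}, arXiv:2002.02889.

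\bibitem[CGK]{CGK} L. Chen, A. Gibney and D. Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. \textbf{18} (2009), 477--509.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[El]{El} A. Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. \textbf{203} (2012), 645--676.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

\bibitem[GR]{GR} P. Gallardo and E. Routis, \emph{Wonderful compactifications of the moduli space of points in affine and projective space}, Eur. J. Math. \textbf{3} (2017), 520--564.

\bibitem[Hai]{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

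\bibitem[Has]{Ha} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Li1]{Li1} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem[Li2]{Li2} L. Li, \emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful compactifications}, Michigan Math. J. \textbf{58} (2009), 565--598.

\bibitem[Or]{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[Ro]{Ro} E. Routis, \emph{Weighted compactifications of configuration spaces and relative stable degenerations}, arXiv preprint, 2014.

\bibitem[Til]{Til} \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.

\bibitem[Wu]{Wu} B. J. Wuebben, \emph{Fan symmetries and exceptional collections on toric Fano varieties}, arXiv:2612.13018.

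\end{thebibliography}
\end{document}
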